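# A short proof of the weighted commutator estimates for Schrödinger–Riesz transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bongioanni, Harboure and Salinas proved weighted $L^p$ and weak $L\log L$ estimates for commutators of $\nabla(-\Delta+V)^{-1/2}$, with weights and symbols in classes larger than $A_p$ and $BMO$. We prove both estimates, in their full range, by one short reduction to the case $V=0$. The weights and symbols are classical up to slowly varying corrections. The operator is a localized classical Riesz transform up to an error that needs no cancellation. A numerical inequality handles this error at the endpoint.

## 1. Introduction

Write $\langle g\rangle_B$ for the average of $g$ over $B$. Put $\langle g\rangle_{a,B}=\langle |g|^a\rangle_B^{1/a}$, with the essential supremum when $a=\infty$.

Let $d\ge3$ and $q>d/2$. Let $V\ge0$, $V\not\equiv0$, belong to $RH_q$, that is, $\langle V\rangle_{q,B}\le C\langle V\rangle_B$ for all balls $B\subset\mathbb R^d$. Set
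$$L=-\Delta+V,\qquad \mathcal R=\nabla L^{-1/2},\qquad \rho(y)=\sup\Big\{\tau>0:\ \tau^{2-d}\int_{B(y,\tau)}V\le1\Big\}.$$
The classes $BMO_\infty(\rho)$ and $A_p^\rho=A_p^{\rho,\infty}$, $1\le p<\infty$, are defined respectively by
$$\big\langle|b-\langle b\rangle_B|\big\rangle_B\le C\Big(1+\frac{\tau}{\rho(y)}\Big)^\theta,\qquad \langle w\rangle_B\,\langle w^{-1}\rangle_{\frac1{p-1},B}\le C\Big(1+\frac{\tau}{\rho(y)}\Big)^\theta, \tag{1}$$
for some $C,\theta\ge0$ and all balls $B=B(y,\tau)$. Taking $\theta=0$ gives the classical $BMO$ and $A_p$.

For an operator $T$, write $T_bf=T(bf)-bTf$. Put
$$\Phi(t)=t(1+\log^+t),\qquad \frac1s=\max\Big\{\frac1q-\frac1d,\,0\Big\},\qquad r=s'.$$
Thus $s=\infty$ and $r=1$ when $q\ge d$.

**Theorem** (Bongioanni–Harboure–Salinas [4]). *Let $b\in BMO_\infty(\rho)$.*

**(a)** *If $1<p<s$ and $w^{1-p'}\in A^\rho_{p'/r}$, then $\mathcal R_b$ is bounded on $L^p(w)$. Equivalently, by duality, $\mathcal R^*_b$ is bounded on $L^p(w)$ if $r<p<\infty$ and $w\in A^\rho_{p/r}$. In particular, if $q\ge d$, both are bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p^\rho$.*

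**(b)** *If $w^r\in A_1^\rho$, then for all $f$ and all $\lambda>0$,*
$$w(\{|\mathcal R_bf|>\lambda\})\le C\int\Phi(|f|/\lambda)\,w. \tag{2}$$
*If $q\ge d$, the same holds for $\mathcal R_b^*$.*

This comprises Theorems 2 and 3 and the final remark of [4]. As usual, commutators are first defined on bounded compactly supported functions and then extended by continuity.

### Earlier proofs

Shen [12] proved the $L^p$ bounds for $\mathcal R$. Unweighted commutator bounds are due to Guo, Li and Peng [9] for $b\in BMO$, and to [2] for $b\in BMO_\infty(\rho)$. The classes $A^\rho_p$ and the weighted bounds for $\mathcal R$ come from [3].

In [4], part (a) is proved by comparison with the classical Riesz transform, using four families of error terms and coverings at every scale. The authors note that their method fails at $p=1$. They prove (b) separately, using an adapted Calderón–Zygmund decomposition, a Hörmander condition, a construction of $A_1^\rho$ weights, and the weighted weak type of $\mathcal R$.

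Bui [6] proved (a) independently through a localized Fefferman–Stein inequality. Tang [13] obtained weighted commutator bounds, including an endpoint bound for $q\ge d$, through adapted sharp maximal functions and good-$\lambda$ inequalities. Berra, Pradolini and Recchi [1] proved more general mixed endpoint inequalities. These three approaches all use smoothness of the kernel. For operators without a commutator, Bongioanni, Harboure and Quijano [5] carried the comparison method down to $p=1$.

### What is new

Only the proof is new. It has three steps.

1. Normalizing by averages over cubes of side about $\rho$ turns $w$ and $b$ into a *classical* Muckenhoupt weight and a *classical* $BMO$ function on all of $\mathbb R^d$ (Lemma 1). This replaces the extension lemmas and the $\rho$-adapted John–Nirenberg, reverse Hölder and maximal theorems.
2. One resolvent identity, with a mass inserted, controls the local error and the tail together by the ordinary maximal function (Lemma 2). We quote no estimate for the kernel of $\mathcal R$ and need no smoothness of it. The only bound for $\mathcal R$ that we use is the trivial one on $L^2$.
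3. The numerical inequality (14) reduces the endpoint estimate for the error to two strong-type bounds. So the comparison method does reach $p=1$, and the separate endpoint argument of [4] becomes a few lines.

Comparison with the free resolvent goes back to [12], and conjugation by the exponential of the symbol to [7].

## 2. Results used

Implicit constants may depend on $d,V,b,w$ and the exponents, but not on $f$, points or cubes. Put
$$D(x,y)=1+\frac{|x-y|}{\rho(y)}.$$

**The potential.** The measure $V\,dx$ is doubling. By Gehring's lemma, $V\in RH_{q+\eta}$ for some $\eta>0$, so we may assume $q\neq d$.

We use two basic results of Shen [12, Lemma 1.4 and Theorem 2.7]. First, $0<\rho<\infty$, and for some $\kappa>0$,
$$D(x,y)^{-\kappa}\lesssim \rho(x)/\rho(y)\lesssim D(x,y). \tag{3}$$
Second, the fundamental solution $\Gamma$ of $L$ satisfies, for every $N$,
$$0\le\Gamma(x,y)\le C_N|x-y|^{2-d}D(x,y)^{-N}. \tag{4}$$
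We also use the standard bound for the convolution kernel $G_\mu$ of $(-\Delta+\mu^2)^{-1}$, uniform in $\mu>0$:
$$G_\mu(x)+|x||\nabla G_\mu(x)|\lesssim|x|^{2-d}e^{-\mu|x|/2}. \tag{5}$$

**Classical weights.** Let $R=\nabla(-\Delta)^{-1/2}$ and $M_rg(y)=\sup_{B\ni y}\langle g\rangle_{r,B}$.

* **(C1)** $M_r$ is bounded on $L^p(v)$ if $p>r$ and $v\in A_{p/r}$.
* **(C2)** If $v\in A_1$, then $v^{1+\eta}\in A_1$ for small $\eta\ge0$. If $v\in A_p$ with $p>1$, and $\beta\in BMO$ is real, then $ve^{t\beta}\in A_p$, uniformly for small $|t|\,\|\beta\|_{BMO}$.
* **(C3)** If $\beta\in BMO$, then $R_\beta$ is bounded on $L^p(v)$ for $v\in A_p$, $1<p<\infty$, and satisfies (2) with any weight $v\in A_1$. The constants depend on $\beta$ only through an upper bound for $\|\beta\|_{BMO}$.

Fact (C1) is Muckenhoupt's theorem, and (C2) is a standard consequence of the reverse Hölder and John–Nirenberg inequalities; see [8]. Fact (C3) is the classical commutator theorem [7, 10, 11]. Its short proof is recalled in the Appendix.

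## 3. The weights and the symbols

Let $\mathcal Q$ be the family of maximal dyadic cubes $Q$ whose side length satisfies $\ell_Q\le\inf_Q\rho$. Since $\rho$ is finite and locally bounded below, these cubes partition $\mathbb R^d$.

The parent of $Q\in\mathcal Q$ contains a point $z$ with $\rho(z)<2\ell_Q$. So (3) gives $\ell_Q\le\rho(y)\lesssim\rho(z)+|y-z|\lesssim\ell_Q$ for $y\in Q$. Using (3) again,
$$D\lesssim1\ \text{ on }3Q\times Q,\qquad \rho\simeq\ell_Q\ \text{ on }3Q,\qquad \sum_{Q\in\mathcal Q}\chi_{3Q}\le K \tag{6}$$
for a constant $K$. The last bound holds because the cubes with $x\in3Q$ are disjoint, have sides comparable to $\rho(x)$, and lie within distance $C\rho(x)$ of $x$. The partition is locally finite.

Call a positive function $h$ *tempered* if, for some $k$,
$$h(x)/h(y)+h(y)/h(x)\lesssim D(x,y)^k.$$
Real powers of tempered functions are tempered.

**Lemma 1.** *Let $1\le p<\infty$. Every $w\in A_p^\rho$ can be written as $w=hv$, with $h$ tempered and $v\in A_p$. Every $b\in BMO_\infty(\rho)$ can be written as $b=\beta+\gamma$, with $\beta\in BMO$ and $|\gamma(x)-\gamma(y)|\lesssim D(x,y)^k$ for some $k$.*

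*Proof.* On each $Q\in\mathcal Q$, put $h=\langle w\rangle_Q$ and $\gamma=\langle b\rangle_Q$. Let $v=w/h$, $\beta=b-\gamma$ and $a=1/(p-1)$.

Given $x,y$, write $D=D(x,y)$, and let $Q,Q'\in\mathcal Q$ be the cubes containing these points, in either order. By (3) and (6), both cubes lie in $B=B(y,C\rho(y)D)$. Both $|B|/|Q|$ and $|B|/|Q'|$ are at most $\Lambda=C'D^{d(\kappa+1)}$. Jensen's inequality and (1) give
$$\frac{\langle w\rangle_Q}{\langle w\rangle_{Q'}}\le\langle w\rangle_Q\langle w^{-1}\rangle_{a,Q'}\le\Lambda^p\langle w\rangle_B\langle w^{-1}\rangle_{a,B}\lesssim\Lambda^pD^\theta,$$
$$|\langle b\rangle_Q-\langle b\rangle_{Q'}|\le\big\langle|b-\langle b\rangle_{Q'}|\big\rangle_Q\le2\Lambda\big\langle|b-\langle b\rangle_B|\big\rangle_B\lesssim\Lambda D^\theta.$$
This proves the claims about $h$ and $\gamma$. Taking $x=y$ also shows that
$$\langle v\rangle_Q=1,\qquad\langle v^{-1}\rangle_{a,Q}\lesssim1,\qquad\langle|\beta|\rangle_Q\lesssim1\qquad(Q\in\mathcal Q).$$

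Now consider any ball $B=B(y,\tau)$. If $\tau\le\rho(y)$, then $h\simeq h(y)$ and $|\gamma-\gamma(y)|\lesssim1$ on $B$. The classical conditions for $v$ and $\beta$ on $B$ then follow from (1).

If $\tau>\rho(y)$, then by (3) every cube of $\mathcal Q$ meeting $B$ has side $\lesssim\tau$. These cubes therefore have total measure $\lesssim|B|$. Summing the last display over them, or taking a supremum when $a=\infty$, bounds $\langle v\rangle_B$, $\langle v^{-1}\rangle_{a,B}$ and $\langle|\beta|\rangle_B$ by a constant. Hence $v\in A_p$ and $\beta\in BMO$. ∎

## 4. The operator

**Lemma 2.** *There is a kernel $E$ such that, for compactly supported $f\in L^2$,*
$$\mathcal Rf=Tf+Ef,\qquad Tf=\sum_{Q\in\mathcal Q}\chi_{3Q}\,R(f\chi_Q),\qquad Ef(x)=\int E(x,y)f(y)\,dy, \tag{7}$$
*and, for all $k\ge0$ and $g\ge0$,*
$$\int|E(x,y)|\,D(x,y)^k\,g(x)\,dx\le C_k\,M_rg(y). \tag{8}$$
*If $q>d$, the transposed kernel $E(y,x)$ also satisfies (8).*

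*Proof.* Fix $Q\in\mathcal Q$ and put $m=1/\ell_Q$. Throughout, $y\in Q$, so $m\simeq1/\rho(y)$. Let $N$ be large and put
$$\delta=2-\frac d{\min(q,d)}=1-\frac ds\in(0,1].$$

*Step 1: preliminary bounds.* Let $\Gamma_t$ be the kernel of $(L+t^2)^{-1}$. Since $0\le e^{-\tau L}\le e^{\tau\Delta}$ as kernels, we have $0\le\Gamma_t\le\min(\Gamma,G_t)\le(\Gamma G_t)^{1/2}$ pointwise. By (4) and (5),
$$\Gamma_t(z,y)\lesssim|z-y|^{2-d}e^{-t|z-y|/4}D(z,y)^{-2N}. \tag{9}$$

Set $W(z)=(m^2+V(z))D(z,y)^{-N}$ and $U=|\cdot|^{1-d}*W$. Then
$$\|W\|_a\lesssim m^{2-d/a}\quad(1\le a\le q),\qquad\|U\|_s\lesssim m^\delta. \tag{10}$$
Indeed, the $RH_q$ condition, doubling and the definition of $\rho$ give $\langle V\rangle_{q,B(y,2^j\rho(y))}\lesssim C^jm^2$ for $j\ge0$. Summing over dyadic annuli gives the first bound. For $q<d$, the second is then the Hardy–Littlewood–Sobolev inequality. For $q>d$, split the convolution at radius $1/m$ to get
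$$\|U\|_\infty\lesssim m^{d/q-1}\|W\|_q+m^{d-1}\|W\|_1\lesssim m.$$

*Step 2: the identity.* Let $f$ be bounded and supported in $Q$. For $t>0$, put $u_t=(L+t^2)^{-1}f$ and $\mu=\max(t,m)$. Then
$$(-\Delta+\mu^2)u_t=f+(\mu^2-t^2-V)u_t.$$
By (9), $u_t$ is bounded and rapidly decreasing, so the right side is integrable by (10). Therefore
$$\nabla u_t=\nabla G_\mu*f+\nabla G_\mu*\big((\mu^2-t^2-V)u_t\big).$$

The spectral theorem and the inequality $\|\nabla u\|_2\le\|L^{1/2}u\|_2$ give
$$\mathcal Rf=\frac2\pi\int_0^\infty\nabla u_t\,dt,\qquad Rf=\frac2\pi\int_0^\infty\nabla G_t*f\,dt,$$
as improper integrals in $L^2$. So (7) holds for this $f$ with $E=\frac2\pi(E_1+E_2)$, where
$$E_1(x,y)=\int_0^\infty\big[\nabla G_\mu(x-y)-\chi_{3Q}(x)\nabla G_t(x-y)\big]\,dt,$$
$$E_2(x,y)=\int_0^\infty\!\!\int\nabla G_\mu(x-z)\,(\mu^2-t^2-V(z))\,\Gamma_t(z,y)\,dz\,dt.$$
Step 3 proves (8) with absolute values inside these integrals. The case $g=1$ then justifies Fubini's theorem and shows that $E$ is bounded on $L^1$. Thus (7) extends to all compactly supported $f\in L^2$, by linearity and density.

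*Step 3: the estimate.* We use (5), together with $\mu\ge(t+m)/2$ and $0\le\mu^2-t^2\le m^2$.

If $x\in3Q$, the integrand of $E_1$ vanishes for $t\ge m$, so $|E_1|\lesssim m|x-y|^{1-d}$. If $x\notin3Q$, then $m|x-y|\ge1$ and $|E_1|\lesssim|x-y|^{-d}e^{-m|x-y|/4}$. In both cases,
$$|E_1(x,y)|\lesssim m^\delta|x-y|^{\delta-d}D(x,y)^{-N}.$$

For $E_2$, the triangle inequality gives
$$\int_0^\infty e^{-t(|x-z|+|z-y|)/4}\,dt\le\frac4{|x-y|},\qquad e^{-m|x-z|/4}D(z,y)^{-N}\lesssim D(x,y)^{-N}.$$
Hence, by (9),
$$|E_2(x,y)|\lesssim\frac{D(x,y)^{-N}}{|x-y|}\int\frac{W(z)\,dz}{|x-z|^{d-1}|z-y|^{d-2}}.$$
The region $|z-y|\ge|x-y|/2$ contributes $\lesssim|x-y|^{2-d}U(x)$ to this integral. On the remaining ball, $|x-z|\ge|x-y|/2$. By Hölder's inequality and (10) with $a=\min(q,d)>d/2$, this ball contributes $\lesssim|x-y|^{1-d}(m|x-y|)^\delta$. Altogether,
$$|E(x,y)|\lesssim D(x,y)^{-N}\Big(\frac{m^\delta}{|x-y|^{d-\delta}}+\frac{U(x)}{|x-y|^{d-1}}\Big). \tag{11}$$

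Since $d/r=d-1+\delta$, Hölder's inequality and (10) give, for every $\ell>0$,
$$\ell^{1-d}\int_{B(y,\ell)}Ug\lesssim(m\ell)^\delta M_rg(y).$$
So the annulus $2^{j-1}\le m|x-y|<2^j$ contributes $\lesssim2^{j\delta}(1+2^j)^{k-N}M_rg(y)$ to the left side of (8). Summing over $j\in\mathbb Z$, with $N>k+1$, proves (8).

If $q>d$, then (11) reads $|E(x,y)|\lesssim\rho(y)^{-1}|x-y|^{1-d}D(x,y)^{-N}$ for every $N$. By (3), we have $\rho(x)^{-1}\lesssim\rho(y)^{-1}D(x,y)^\kappa$ and $D(x,y)\lesssim D(y,x)^{\kappa+1}$. So $E(y,x)$ obeys the same bounds, and hence satisfies (8). ∎

## 5. Proof of the theorem

We may assume that $b$ is real and that $\lambda=1$. Let $f$ be bounded with compact support. We use freely that $\Phi(ct)\le C_c\Phi(t)$.

Apply Lemma 1 to $b$, and to $w^{1-p'}$ in case (a) or to $w^r$ in case (b). This gives $b=\beta+\gamma$ and $w=hv$, with $h$ tempered. In case (a),
$$v^{1-p'}\in A_{p'/r}, \tag{12}$$
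and in particular $v\in A_p$.

In case (b), $v^r\in A_1$, and in particular $v\in A_1$. Here we fix $p\in(1,s)$ so close to $1$ that (12) also holds. This is possible because the dual weight in (12) is $v^{r(p'-1)/(p'-r)}$, which lies in $A_1$ for large $p'$ by (C2).

Since $bf\in L^2$ by the John–Nirenberg inequality, (7) gives $\mathcal R_bf=T_bf+E_bf$.

**The main term.** For each $Q\in\mathcal Q$, choose $y_Q\in Q$ and put
$$\beta^Q=\beta+(\gamma-\gamma(y_Q))\chi_{3Q}.$$
By (6), the second summand is uniformly bounded, so $\|\beta^Q\|_{BMO}\lesssim1$. On $3Q$, the function $b-\beta^Q$ is constant and $w\simeq h(y_Q)v$. Thus
$$T_bf=\sum_Q\chi_{3Q}\,R_{\beta^Q}(f\chi_Q),$$
with at most $K$ nonzero terms at each point. In case (a), (C3) gives
$$\int|T_bf|^pw\lesssim\sum_Qh(y_Q)\int|R_{\beta^Q}(f\chi_Q)|^pv\lesssim\sum_Qh(y_Q)\int_Q|f|^pv\lesssim\int|f|^pw.$$
In case (b), it gives in the same way
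$$w\big(\{|T_bf|>\tfrac12\}\big)\lesssim\sum_Qh(y_Q)\,v\big(\{|R_{\beta^Q}(f\chi_Q)|>\tfrac1{2K}\}\big)\lesssim\int\Phi(|f|)\,w.$$

**The error term in $L^p$.** Put $P(x,y)=|E(x,y)|D(x,y)^k$, where $k$ is the exponent for $\gamma$ in Lemma 1. Then
$$|E_bf(x)|\lesssim\int P(x,y)\big(1+|\beta(x)-\beta(y)|\big)|f(y)|\,dy. \tag{13}$$
Let $P_\varepsilon$ be the operator with kernel $P(x,y)e^{\varepsilon|\beta(x)-\beta(y)|}$. We claim that, in both cases, $P_\varepsilon$ is bounded on $L^p(w)$ for some $\varepsilon>0$.

Set $\phi_\pm=h^{1/p}e^{\pm\varepsilon\beta}$. Since $h$ is tempered, for some $k'$ we have
$$e^{\varepsilon|\beta(x)-\beta(y)|}\lesssim D(x,y)^{k'}\sum_\pm\frac{\phi_\pm(y)}{\phi_\pm(x)}.$$
So (8) gives, for $g\ge0$,
$$P_\varepsilon^*g\lesssim\sum_\pm\phi_\pm\,M_r(g/\phi_\pm).$$
For small $\varepsilon$, the weights $\phi_\pm^{p'}w^{1-p'}=v^{1-p'}e^{\pm\varepsilon p'\beta}$ lie in $A_{p'/r}$, by (12) and (C2). By (C1), $P_\varepsilon^*$ is then bounded on $L^{p'}(w^{1-p'})$, and the claim follows by duality.

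By (13), $|E_bf|\lesssim P_\varepsilon|f|$. This completes the proof of (a).

**The error term at the endpoint.** In case (b), the operator $P_0$ is bounded on $L^1(w)$. Indeed, by (8) and $v^r\in A_1$,
$$\int P(x,y)w(x)\,dx\lesssim h(y)M_rv(y)\lesssim w(y).$$
We now use a variant of Young's inequality:
$$(1+a)\,t\le C_\varepsilon\big(\Phi(t)+e^{\varepsilon a}\min(t,1)\big)\qquad(a,t\ge0). \tag{14}$$
If $t>e^{\varepsilon a/2}$, this holds because $a\le\frac2\varepsilon\log t$. Otherwise it holds because $t\le e^{\varepsilon a/2}\min(t,1)$ and $1+a\le C_\varepsilon e^{\varepsilon a/2}$.

Inserting (14) into (13) gives the pointwise bound
$$|E_bf|\lesssim P_0\big(\Phi(|f|)\big)+P_\varepsilon\big(\min(|f|,1)\big).$$
Apply Chebyshev's inequality in $L^1(w)$ to the first term and in $L^p(w)$ to the second:
$$w\big(\{|E_bf|>\tfrac12\}\big)\lesssim\int\Phi(|f|)\,w+\int\min(|f|,1)^p\,w\le2\int\Phi(|f|)\,w.$$
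This proves (2).

**The adjoint for $q>d$.** Componentwise, $\mathcal R^*=T^*+E^*$, where $T^*f=-\sum_Q\chi_QR(f\chi_{3Q})$. The kernel of $E^*$ satisfies (8) by Lemma 2. So the same proof applies, with $Q$ and $3Q$ exchanged in the main term.

**General $f$.** Suppose that the right side of (2) is finite, and let $f_n=f\chi_{\{|x|\le n,\ |f|\le n\}}$. Applying (2) to differences shows that $\mathcal R_bf_n$ is Cauchy in $w$-measure. Its limit $\mathcal R_bf$ satisfies (2), by Fatou's lemma along an almost everywhere convergent subsequence. The adjoint is treated in the same way, and (a) extends by density. ∎

## Appendix. The classical fact (C3)

We recall the arguments of Coifman–Rochberg–Weiss [7] and Pérez–Pradolini [11]. They start from the textbook facts [8] that $R$ is bounded on $L^p(v)$ for $v\in A_p$, $1<p<\infty$, and is of weak type $(1,1)$ for $v\in A_1$. Let $\beta$ be real with $\|\beta\|_{BMO}\lesssim1$.

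The $L^p(v)$ bound follows from (C2) and Cauchy's formula, with $\varepsilon$ small:
$$R_\beta f=\frac1{2\pi i}\oint_{|z|=\varepsilon}e^{-z\beta}R(e^{z\beta}f)\,\frac{dz}{z^2}.$$

For $v\in A_1$, take the ordinary Calderón–Zygmund decomposition $f=g+\sum f_j$ at height $1$. Its cubes $I_j$ are disjoint, with $\langle|f|\rangle_{I_j}\simeq1$, and $|g|\lesssim1$. Each $f_j$ has mean zero and satisfies $|f_j|\le(|f|+C)\chi_{I_j}$. With $I_j^*=2\sqrt d\,I_j$, the $A_1$ condition gives
$$\int|g|^2v+\sum_jv(I_j^*)\lesssim\int|f|\,v.$$
So $R_\beta g$ is handled by the $L^2(v)$ bound, and the set $\bigcup I_j^*$ may be discarded.

Put $\beta_j=\beta-\langle\beta\rangle_{I_j}$. Then
$$R_\beta(f-g)=R\Big(\sum_j\beta_jf_j\Big)-\sum_j\beta_jRf_j.$$
Hölder's inequality, (C2) and the John–Nirenberg inequality give, for small $\varepsilon$ and all $n\ge1$,
$$\int_{I_j}e^{\varepsilon|\beta_j|}v\lesssim v(I_j),\qquad\langle|\beta_j|v\rangle_{2^nI_j^*}\lesssim n\,\langle v\rangle_{I_j}.$$
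By the first bound and (14), $\int|\beta_jf_j|\,v\lesssim\int_{I_j}\Phi(|f|)\,v+v(I_j)$. The weak type of $R$ therefore handles the first term.

Since $f_j$ has mean zero, $|Rf_j|\lesssim2^{-n(d+1)}$ on $2^nI_j^*\setminus2^{n-1}I_j^*$. The second bound then gives
$$\int_{(I_j^*)^c}|\beta_jRf_j|\,v\lesssim\sum_{n\ge1}n2^{-n}\,v(I_j)\lesssim v(I_j).$$
Summing over $j$ and applying Chebyshev's inequality finishes the proof. ∎

## References

1. F. Berra, G. Pradolini, J. Recchi, *Weighted mixed inequalities for commutators of Schrödinger type operators*, arXiv:2412.19900.
2. B. Bongioanni, E. Harboure, O. Salinas, *Commutators of Riesz transforms related to Schrödinger operators*, J. Fourier Anal. Appl. 17 (2011), 115–134.
3. B. Bongioanni, E. Harboure, O. Salinas, *Classes of weights related to Schrödinger operators*, J. Math. Anal. Appl. 373 (2011), 563–579.
4. B. Bongioanni, E. Harboure, O. Salinas, *Weighted inequalities for commutators of Schrödinger–Riesz transforms*, arXiv:1110.5797.
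5. B. Bongioanni, E. Harboure, P. Quijano, *Weighted inequalities of Fefferman–Stein type for Riesz–Schrödinger transforms*, arXiv:1810.11331.
6. T. A. Bui, *Weighted estimates for commutators of some singular integrals related to Schrödinger operators*, arXiv:1202.2061.
7. R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976), 611–635.
8. J. Duoandikoetxea, *Fourier Analysis*, Graduate Studies in Mathematics 29, Amer. Math. Soc., 2001, Chapters 6–7.
9. Z. Guo, P. Li, L. Peng, *$L^p$ boundedness of commutators of Riesz transforms associated to Schrödinger operator*, arXiv:0802.3128.
10. C. Pérez, *Endpoint estimates for commutators of singular integral operators*, J. Funct. Anal. 128 (1995), 163–185.
11. C. Pérez, G. Pradolini, *Sharp weighted endpoint estimates for commutators of singular integrals*, Michigan Math. J. 49 (2001), 23–37.
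12. Z. Shen, *$L^p$ estimates for Schrödinger operators with certain potentials*, Ann. Inst. Fourier 45 (1995), 513–546.
13. L. Tang, *Weighted norm inequalities for Schrödinger type operators*, arXiv:1109.0099.
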